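# Pedersen's outer conjugacy theorem: a counterexample, a correction, and short proofs of the no-go theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliszewski, Omland and Quigg state that two actions of a locally compact abelian group are outer conjugate if and only if some equivariant isomorphism of their crossed products matches the coefficient algebras. We show that this is false, already for the circle acting on a unital subhomogeneous C\*-algebra. We prove a corrected criterion from one elementary lemma, without Landstad duality. The same lemma gives short proofs of their six no-go theorems at full strength.

## 1. Introduction

Throughout, $G$ is a locally compact abelian group with identity $e$, and $[S]$ denotes the closed linear span of $S$. A *cocycle* for an action $(A,\alpha)$ is a strictly continuous unitary map $u:G\to M(A)$ with $u_{st}=u_s\alpha_s(u_t)$. An action $(B,\beta)$ is *outer conjugate* to $(A,\alpha)$ if it is conjugate to $\operatorname{Ad}u\circ\alpha$ for some cocycle $u$.

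### Previous work

The central theorem of [1], Theorem 2.1 there, is the following assertion.

> **(P)** Actions $(A,\alpha)$ and $(B,\beta)$ of $G$ are outer conjugate if and only if there is an isomorphism $\Theta:(A\rtimes_\alpha G,\hat\alpha)\to(B\rtimes_\beta G,\hat\beta)$ with $\Theta(i_A(A))=i_B(B)$.

The last equality is called *Pedersen's condition*. In [1], (P) is deduced from Landstad duality and an analogous statement about exterior equivalence [3, Theorem 3.1]. That statement is attributed to Pedersen [6, Theorem 35] and Raeburn–Rosenberg [7, Theorem 0.10]. Assertion (P) is repeated in [2, 4, 5].

The other main results of [1] are six "no-go theorems", which give cases where Pedersen's condition is redundant. Their proofs use Landstad and Takai duality, a theorem of Combes, a lemma of Quigg and Raeburn, the cohomological classification of ergodic actions, and the Gootman–Lazar theorem on invariant ideals. The sequel [2] simplifies the ergodic case using Landstad's unitary eigenoperators, and replaces the Gootman–Lazar theorem by exactness of a fixed-point functor. Whether non-outer-conjugate actions can have conjugate dual actions is the *Pedersen rigidity problem*, left open in [1, 2, 4, 5].

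### Notation

Given an equivariant isomorphism $\Theta$, use it to identify the two dual systems with a single system $(C,\zeta)$. Then $A,B\subset M(C)$, and the canonical copies of $G$ become strictly continuous unitary homomorphisms $U,V:G\to M(C)$. We call $(A,U)$ and $(B,V)$ *presentations* of $(C,\zeta)$. Thus
$$C=[A\,U(C_c(G))],\quad \alpha_s=\operatorname{Ad}U_s|_A,\quad \zeta_\gamma|_A=\mathrm{id},\quad \zeta_\gamma(U_s)=\gamma(s)U_s,$$
and likewise for $(B,V)$. Since $[AC]=C$, the algebra $M(A)$ is the idealizer of $A$ in $M(C)$.

Pedersen's condition now reads $A=B$. The action $\alpha$ is *strongly Pedersen rigid* if $B=A$ for every second presentation $(B,V)$.

### What is new

**Assertion (P) cannot be proved at full strength, because its "if" direction is false.**

**Theorem A.** *There are actions $\alpha,\beta$ of $\mathbb T$ on a separable unital C\*-algebra $A$ such that:*

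- (a) *there is an isomorphism $\Theta:(A\rtimes_\alpha\mathbb T,\hat\alpha)\to(A\rtimes_\beta\mathbb T,\hat\beta)$ with $\Theta\circ i_A^\alpha=i_A^\beta$;*
- (b) *$\alpha$ and $\beta$ are not outer conjugate;*
- (c) *$\alpha$ is strongly Pedersen rigid.*

Parts (a) and (b) also refute the exterior-equivalence statement as formulated in [1, 3], and they answer the Pedersen rigidity problem. What (P) lacks is a continuity condition.

**Theorem B (corrected form of (P)).** *Actions $(A,\alpha)$ and $(B,\beta)$ of $G$ are outer conjugate if and only if there is an equivariant isomorphism of their crossed products for which*
$$\lim_{s\to e}\|(V_s-U_s)x\|=0\qquad\text{for all }x\in A\cup B.\tag{$*$}$$
*A given isomorphism satisfies $(*)$ if and only if $A=B$ and $s\mapsto V_sU_s^*$ is an $\alpha$-cocycle.*

The six no-go theorems are [1, Propositions 4.1, 4.2, 4.3, 4.6, 4.8 and 4.10]. They all survive, as does [1, Corollary 4.12].

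**Theorem C.** *Let $(A,U)$ and $(B,V)$ be presentations of $(C,\zeta)$, with actions $\alpha$ and $\beta$.*

1. *If $G$ is discrete, then $A=B$ and $\alpha,\beta$ are outer conjugate.*
2. *If $A,B$ are stable and have strictly positive elements, then $\alpha,\beta$ are outer conjugate.*
3. *If $A,B$ are commutative, then $\alpha,\beta$ are conjugate.*
4. *If $\alpha$ is inner, meaning $\alpha=\operatorname{Ad}v$ for a strictly continuous unitary homomorphism $v:G\to M(A)$, then $A=B$ and $\alpha,\beta$ are outer conjugate.*
5. *If $G$ is compact and $\alpha,\beta$ are ergodic actions on unital algebras, then they are conjugate.*
6. *If $A$ is the closed span of invariant ideals on which $\alpha$ is strongly Pedersen rigid, then $A=B$. If $\alpha$ is inner on each of these ideals, as for a locally unitary action, then $\alpha,\beta$ are also outer conjugate.*

Part 5 drops the faithfulness hypothesis of [1]. The outer conjugacy conclusions in parts 1, 4 and 6 were previously deduced from (P). By Theorem A(c), the first hypothesis of part 6 does not by itself imply outer conjugacy, contrary to the introduction and Corollary 3.4 of [1].

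The proofs use no result of [1]–[7]. Beyond basic facts on crossed products and Hilbert modules, the only outside input to Theorems B and C is a non-equivariant theorem of Brown, Green and Rieffel, used only in C(2).

Several ideas are borrowed. The first half of the proof of Lemma 1 is the computation underlying Takai duality [8]. Recovering coefficient algebras from matrix coefficients is the approach of Vaes [9]; see also [10]. Lemma 2 and the proof of C(2) are concrete versions of an argument of Combes [11]. The counterexample is similar in spirit to Buss and Meyer's examples of non-unique spectral decompositions [12].

## 2. The bimodule between two presentations

Fix presentations $(A,U)$ and $(B,V)$ of $(C,\zeta)$. Using strict integrals, put
$$F=\Big[\int_G f(t)\,V_t^*U_t\,dt: f\in C_c(G)\Big],\qquad X=[FA]\subset M(C).$$

**Lemma 1.** *We have*
$$X=[BF],\qquad [X^*X]=A,\qquad [XX^*]=B.$$
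*Moreover, $\tau_s(x)=V_sxU_s^*$ defines an action of $G$ on $X$ with norm-continuous orbits.*

*Proof.* Let $\mathcal K=\mathcal K(L^2(G))$, let $\lambda$ be the regular representation, and let $C_0(G)$ act on $L^2(G)$ by multiplication. We work with adjointable operators on the Hilbert $C$-module $C\otimes L^2(G)$.

Identify $C_r^*(G)$ with $C_0(\hat G)$ so that $\lambda_s$ is the function $\gamma\mapsto\gamma(s)$. The functions $\delta(c):\gamma\mapsto\zeta_\gamma(c)$ define a nondegenerate homomorphism $\delta:C\to M(C\otimes C_r^*(G))$. It satisfies $\delta(a)=a\otimes1$ for $a\in A$, and $\delta(U_s)=U_s\otimes\lambda_s$. The space
$$E=[\delta(C)(1\otimes C_0(G))]$$
depends only on $(C,\zeta)$.

Define a unitary $\mathbf U$ by $(\mathbf U\xi)(t)=U_t\xi(t)$. It commutes with $1\otimes C_0(G)$, and
$$\mathbf U^*\delta(a)\mathbf U=\tilde a,\qquad \mathbf U^*\delta(U_s)\mathbf U=1\otimes\lambda_s,\tag{1}$$
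where $\tilde a$ is multiplication by $t\mapsto\alpha_t^{-1}(a)$. Recall that $[\lambda(C_c(G))C_0(G)]=\mathcal K=[C_0(G)\mathcal K]$. Also $[\tilde A(1\otimes C_0(G))]=C_0(G,A)$, because applying $\alpha_t^{-1}$ at each point $t$ is an automorphism of $C_0(G,A)$. Hence
$$\mathbf U^*E\mathbf U=[\tilde A(1\otimes\mathcal K)]=A\otimes\mathcal K.$$
Likewise $\mathbf V^*E\mathbf V=B\otimes\mathcal K$. So the unitary $W=\mathbf V^*\mathbf U$ satisfies
$$W(A\otimes\mathcal K)=(B\otimes\mathcal K)W.\tag{2}$$

Let $H$ be the space of operators $C\to C\otimes L^2(G)$ of the form $c\mapsto c\otimes\xi$. Then
$$[H^*H]=\mathbb C1,\qquad [HAH^*]=A\otimes\mathcal K,\qquad [H^*WH]=F.$$
Multiplying (2) on the right by $H$ gives $[WHA]=[HBF]$. Multiplying this on the left by $H^*$ gives $X=[BF]$. Thus $[WHA]=[HX]$, and multiplying each side on the left by its adjoint gives $A=[X^*X]$. Exchanging the presentations replaces $X$ by $[F^*B]=X^*$, so $B=[XX^*]$.

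Finally,
$$\tau_s\Big(\int f(t)V_t^*U_t\,dt\cdot a\Big)=\int f(ts)V_t^*U_t\,dt\cdot\alpha_s(a),$$
which lies in $X$ and is norm continuous in $s$. ∎

In particular, $X$ is a $B$–$A$ imprimitivity bimodule consisting of $\zeta$-fixed multipliers. Since $[XC]\supset[XX^*C]=C$, we have $[XC]=C$, and likewise $[X^*C]=C$.

**Lemma 2.** *Suppose that $X=nA$ for a unitary $n\in M(C)$. Then $B=nAn^*$, the map $u_s=n^*V_snU_s^*$ is an $\alpha$-cocycle, and $\operatorname{Ad}n$ conjugates $\operatorname{Ad}u\circ\alpha$ to $\beta$.*

*Proof.* First, $B=[XX^*]=nAn^*$. The formula $u_sa=n^*\tau_s(n\alpha_s^{-1}(a))$ shows that $u_sA=A$ and that $s\mapsto u_sa$ is norm continuous. As the $u_s$ are unitary, $u$ is a strictly continuous map into $M(A)$. The cocycle identity and the conjugacy both follow from $u_sU_s=n^*V_sn$. ∎

## 3. Proof of Theorem B

Assume $(*)$. Then $V_t^*U_ta\to a$ and $bV_t^*U_t\to b$ in norm as $t\to e$, for $a\in A$ and $b\in B$. Averaging over shrinking neighbourhoods of $e$ gives $A\subset[FA]=X$ and $B\subset[BF]=X$. Therefore
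$$A=[AA^*]\subset[XX^*]=B=[B^*B]\subset[X^*X]=A.$$
Also $X=[XA]\subset[XX^*]=B$. So $X=A=B$, and Lemma 2 with $n=1$ shows that $u_s=V_sU_s^*$ is a cocycle with $\beta=\operatorname{Ad}u\circ\alpha$.

Conversely, let $u$ be an $\alpha$-cocycle and put $V_s=u_sU_s$. The map $(\pi,S)\mapsto(\pi,\pi(u)S)$ is a bijection between the covariant homomorphisms of $\alpha$ and those of $\operatorname{Ad}u\circ\alpha$. Hence $(A,V)$ has the universal property of the crossed product by $\operatorname{Ad}u\circ\alpha$. Since $\zeta$ fixes $M(A)$, it is a presentation of $(C,\zeta)$. For $a\in A$,
$$\|(V_s-U_s)a\|=\|(u_s-1)\alpha_s(a)\|\to0\qquad(s\to e).$$
This is $(*)$, and it is unaffected by replacing $\operatorname{Ad}u\circ\alpha$ with a conjugate action. ∎

## 4. Proof of Theorem C

**(1)** Condition $(*)$ is automatic when $G$ is discrete.

**(2)** By [13, Theorem 3.4], every imprimitivity bimodule between stable C\*-algebras with strictly positive elements is induced by an isomorphism. In particular, there is a unitary map $T:A\to X$ of right Hilbert $A$-modules. The map $ac\mapsto T(a)c$ preserves $C$-valued inner products, and its range spans $[XC]=C$. It therefore defines a unitary $n\in M(C)$ with $nA=X$. Apply Lemma 2.

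**(3)** An imprimitivity bimodule identifies the centres of the two multiplier algebras by the rule $\varphi(m)x=xm$. Here this gives an isomorphism $\varphi:M(A)\to M(B)$. We have
$$[\varphi(A)B]=[XAX^*]=B,\qquad [A\varphi^{-1}(B)]=[X^*BX]=A.$$
Applying $\varphi$ to the second equality gives $\varphi(A)=B$. Applying $\tau_s$ to $\varphi(a)x=xa$ gives $\beta_s\circ\varphi=\varphi\circ\alpha_s$.

**(4)** We prove $(*)$. The map $s\mapsto v_s^*$ is an $\alpha$-cocycle. By Section 3 and the triangle inequality, we may replace $U_s$ by $v_s^*U_s$, and so assume that $\alpha$ is trivial. Then each $U_s$ is central in $M(C)$, so $w_s=V_sU_s^*$ satisfies $w_sx=\tau_s(x)$ for $x\in X$. As $B=[XX^*]$, it follows that $w$ is a strictly continuous map into $M(B)$. Since $V_t^*U_t=w_t^*$, we get $X=[BF]=B$. Hence $A=[X^*X]=B$, and $(*)$ holds.

**(5)** A nonzero element of $X$ has a nonzero Fourier coefficient for $\tau$. So there are $0\ne n\in X$ and $\gamma\in\hat G$ with $\tau_s(n)=\gamma(s)n$. Then $n^*n\in A^\alpha=\mathbb C1$ and $nn^*\in B^\beta=\mathbb C1$, so we may rescale $n$ to be unitary. Now $X=nn^*X\subset nA\subset X$. Lemma 2 applies, and its cocycle $u_s=\gamma(s)1$ is scalar.

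**(6)** Let $I$ be one of the given ideals. We use the standard fact that $K=[IC]$ is an ideal of $C$, canonically equal to $I\rtimes_\alpha G$ [14, Proposition 3.19]. The space $J=[XIX^*]$ is a $\beta$-invariant ideal of $B$, and
$$[JC]=[XIC]=[XCK]=K.$$
So the restriction map $M(C)\to M(K)$ turns $(I,U)$ and $(J,V)$ into two presentations of $K$.

Consider the ideal $L=\{m\in M(C):mC\cup Cm\subset K\}$, which contains $I$ and $J$. Restriction is injective on $L$, hence isometric: if $m\in L$ and $mK=0$, then $mm^*C=0$. Strong rigidity of $\alpha|_I$ therefore gives $I=J=[XIX^*]$. Taking the closed span over all $I$ yields $A=[XAX^*]=B$.

If each $\alpha|_I$ is inner, part (4) gives the limit in $(*)$ in $M(K)$, for $x\in I$. Since $(V_s-U_s)x\in L$, the limit also holds in $M(C)$. It extends to the closed span $A=B$, so Theorem B applies. ∎

## 5. Proof of Theorem A

Let $P$ be the algebra of functions $g\in C([0,1]\times\mathbb T)$ for which $g(0,\cdot)$ and $g(1,\cdot)$ are constants, denoted $g_0$ and $g_1$. Thus $P\cong C(S^2)$, and $g_0,g_1$ are the values at the poles. Put
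$$A=\{(g,h)\in P\oplus C([0,1],M_2):\ h(0)=\operatorname{diag}(g_0,g_1)\}.$$
For $s\in\mathbb T$ let $g^s(r,z)=g(r,\bar sz)$ and $d_s=\operatorname{diag}(1,s)$, and define
$$\alpha_s(g,h)=(g^s,h),\qquad \beta_s(g,h)=(g^s,d_shd_s^*).$$
Both formulas define actions on $A$, since $d_s$ commutes with $h(0)$.

### Proof of (a)

Let $\mathcal K=\mathcal K(L^2(\mathbb T))$ and $\mathcal D=C_r^*(\mathbb T)\subset\mathcal K$. For $0\le r\le1$, let $v_r$ be multiplication by the function
$$e^{i\theta}\mapsto e^{ir\theta}\qquad(0\le\theta<2\pi).$$
This is a norm-continuous path of unitaries commuting with all multiplication operators. It runs from $v_0=1$ to $v_1=Z$, the operator of multiplication by $z$. With $(\lambda_s\xi)(z)=\xi(\bar sz)$ we have $Z\lambda_sZ^*=s\lambda_s$, so $Z\mathcal DZ^*=\mathcal D$.

Define
$$C=\{(S,T)\in C([0,1],\mathcal K)\oplus C([0,1],M_2(\mathcal D)):\ T(0)=\operatorname{diag}(S(0),S(1))\}.$$
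Let $\zeta$ be the action of $\hat{\mathbb T}=\mathbb Z$ generated by applying $\operatorname{Ad}Z$ to every entry. Write $r$ and $y$ for the two interval variables, and $M_k$ for multiplication by $k$. Set
$$\begin{aligned}
\pi(g,h)&=\big(M_{g(r,\cdot)},\ h(y)\otimes1\big),\\
U_s&=\big(\lambda_s,\ \operatorname{diag}(\lambda_s,\lambda_s)\big),\\
V_s&=\big(v_r\lambda_sv_r^*,\ \operatorname{diag}(\lambda_s,s\lambda_s)\big).
\end{aligned}$$
All three satisfy the gluing condition and are multipliers of $C$. The homomorphism $\pi$ is unital and faithful, and $U,V$ are strictly continuous unitary homomorphisms.

The pair $(\pi,U)$ is covariant for $\alpha$. The pair $(\pi,V)$ is covariant for $\beta$, because $v_r$ commutes with multiplication operators. Moreover $\zeta$ fixes $\pi(A)$ pointwise, $\zeta_1(U_s)=sU_s$ and $\zeta_1(V_s)=sV_s$. So the integrated forms $\pi\times U$ and $\pi\times V$ are equivariant. We show that both are isomorphisms onto $C$.

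*They map into $C$.* For $f\in C(\mathbb T)$ we have $U(f)\in C$ and
$$V(f)=\big(v_r\lambda(f)v_r^*,\ \operatorname{diag}(\lambda(f),Z\lambda(f)Z^*)\big)\in C.$$

*They are onto.* The kernel of $(S,T)\mapsto T$ on $C$ is $C_0((0,1),\mathcal K)\oplus0$. Take $g(r,z)=\chi(r)k(z)$ with $\chi\in C_0((0,1))$ and $k\in C(\mathbb T)$. Then
$$\pi(g,0)U(f)=\big(\chi(r)M_k\lambda(f),0\big),\qquad \pi(g,0)V(f)=\big(\chi(r)v_rM_k\lambda(f)v_r^*,0\big).$$
The operators $M_k\lambda(f)$ span a dense subspace of $\mathcal K$, and conjugation by the path $v$ is an automorphism of $C_0((0,1),\mathcal K)$. So both ranges contain this kernel.

Every $h\in C([0,1],M_2)$ is the second coordinate of an element of $A$. Hence the second coordinates of $\pi(A)U(C(\mathbb T))$ span a dense subspace of $C([0,1],M_2(\mathcal D))$, and the same holds with $V$. Both ranges are therefore all of $C$.

*They are injective.* The identities (1) use only covariance and equivariance. They say that $\operatorname{Ad}\mathbf U^*\circ\delta\circ(\pi\times U)$ is the regular representation induced from the faithful homomorphism $\pi$. This is faithful because $\mathbb T$ is amenable [14, Theorem 7.13]. The same argument applies to $V$.

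Thus $\Theta=(\pi\times V)^{-1}\circ(\pi\times U)$ is an equivariant isomorphism with $\Theta\circ i_A^\alpha=i_A^\beta$. ∎

The natural candidate for a cocycle is $V_sU_s^*$. For $s\neq1$ and $0<r<1$, its first coordinate is multiplication by a nonconstant step function, so it does not belong to $M(A)=A$. We now show that no other cocycle works, even after applying an automorphism.

### Proof of (b)

Suppose that
$$\varphi\circ\beta_s=\operatorname{Ad}u_s\circ\alpha_s\circ\varphi\qquad(s\in\mathbb T)\tag{3}$$
for some $\varphi\in\operatorname{Aut}A$ and some cocycle $u_s=(p_s,k_s)$. Since $A$ is unital, $u$ is norm continuous.

The loops $s\mapsto p_s(r,1)$, for $0\le r\le1$, are homotopic in $\mathbb T$. So the loop
$$s\mapsto\det k_s(0)=p_s(0,1)\,p_s(1,1)$$
has even winding number. By homotopy in $y$, **the loop $s\mapsto\det k_s(1)$ has even winding number.**

Let $\varepsilon_y(g,h)=h(y)$. The surjection $\varepsilon_1\circ\varphi:A\to M_2$ cannot vanish on the ideal $0\oplus C_0((0,1],M_2)$, because the quotient by that ideal is commutative. An irreducible representation that is nonzero on an ideal is determined by its restriction to that ideal. Hence
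$$\varepsilon_1\circ\varphi=\operatorname{Ad}\kappa\circ\varepsilon_y$$
for some $y\in(0,1]$ and some unitary $\kappa\in M_2$.

Applying $\varepsilon_1$ to (3) now gives $\operatorname{Ad}(\kappa d_s\kappa^*)=\operatorname{Ad}k_s(1)$ on $M_2$. So $k_s(1)=c_s\kappa d_s\kappa^*$ for a continuous scalar loop $c$. Then **$\det k_s(1)=c_s^2\,s$ has odd winding number**, a contradiction. ∎

This completes the disproof of (P).

### Proof of (c)

Identify $A$ with $\pi(A)$, and let $N$ be the algebra of $\zeta$-fixed multipliers of $C$. Every multiplier of $C$ is a pair $(S,T)$ satisfying the gluing condition, where each $S(r)$ is a bounded operator on $L^2(\mathbb T)$ and
$$T\in M\big(C([0,1],M_2(\mathcal D))\big)=\ell^\infty\big(\mathbb Z,C([0,1],M_2)\big).$$
If $(S,T)\in N$, then $S(r)$ commutes with $Z$, so $S(r)\in L^\infty(\mathbb T)$. Also $T$ is shift invariant, so $T\in C([0,1],M_2)$. Writing $q(S,T)=S$, we conclude that:

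- $q(N)$ is commutative;
- every $m\in N$ with $q(m)\in q(A)$ lies in $A$.

Let $(B,V')$ be any presentation, and let $X\subset N$ be the bimodule of Lemma 1. Commutativity gives $q(B)=[q(XX^*)]=[q(X^*X)]=q(A)$, so $B\subset A$.

An approximate unit of $B$ converges strictly to $1$ in $M(C)$, so its second coordinates converge uniformly to $1$. Its first coordinates also converge in norm to $1$, because $q(B)=q(A)$ is unital. Hence $1\in B$.

The ideal $I=N\cap\ker q$ of $N$ lies in $A$, so
$$I\subset[BIB]=[XX^*IXX^*]\subset[XIX^*]\subset B.$$
Together with $B\subset A$ and $q(B)=q(A)$, this gives $B=A$. ∎
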